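\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{A Short Construction of Optimal Access MDS Array Codes with Multiple Repair Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with multiple repair degrees can rebuild a failed node with minimum traffic from any of several numbers of helper nodes. Liu, Li, and Tang constructed $(n,k)$ codes with optimal access for the repair degrees $k+\delta_z-1$, where $\delta_0<\cdots<\delta_{m-1}$ and $\delta_0\in\{2,3,4\}$, with sub-packetization level $\lcm(\delta_0,\dots,\delta_{m-1})^{\lceil n/\delta_0\rceil}$ and linear field size. Their proof iterates a transformation and depends on a base code of Vajha, Balaji, and Kumar. We give a short proof that includes its own base code and uses only elementary linear algebra. The transformation is carried out in one step, and the properties of the base code follow from a linear recurrence and a comparison of an alternating matrix with a symmetric one. The proof works for every $\delta_0\ge 2$ and every field of size at least $(5\delta_0-4)\lceil n/\delta_0\rceil$, which is below the original bound for $\delta_0=2,3,4$.
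\end{abstract}

\section{Introduction}

A distributed storage system protects a file against node failures by encoding it across many nodes. With an $(n,k)$ maximum distance separable (MDS) array code, each of $n$ nodes holds $N$ symbols of $\Fq$, and any $k$ nodes determine the $kN$ symbols of the file. The number $N$ is the \textit{sub-packetization level}. We write $r=n-k$.

A failed node is rebuilt from $d$ \textit{helper nodes}, and $d$ is the \textit{repair degree}. Put $d=k+\theta-1$. Dimakis \textit{et al.} \cite{Dimakis} showed that the helpers must send at least $dN/\theta$ symbols in total. A node has the \textit{$\theta$-optimal repair property} if any $d$ other nodes can rebuild it by sending $N/\theta$ symbols each. It has the \textit{$\theta$-optimal access property} if, in addition, each helper reads only $N/\theta$ of its stored symbols. As the number of reachable nodes varies, one wants these properties for several values of $\theta$ at once. Throughout, we fix
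\[
2\le\delta_0<\delta_1<\cdots<\delta_{m-1}\le r,\qquad \delta=\lcm(\delta_0,\dots,\delta_{m-1}),
\]
and say \textit{$\delta_{[0:m)}$-optimal} for ``$\delta_z$-optimal for every $z$''.

For a single repair degree, explicit optimal access codes with $N=\theta^{\lceil n/\theta\rceil}$ and field size linear in $n$ were found first for $\theta=r$ \cite{YB2,SVK,LTT}. Vajha, Balaji, and Kumar \cite{VBK} treated $\theta\in\{2,3,4\}$; we refer to their construction as the VBK code. Li, Wang, Hu, and Ye \cite{LWHY} then treated every $\theta$, by reducing the MDS property to determinant conditions inside groups of $\theta$ nodes. See \cite{LTS} for a recent account of the single-degree constructions.

For multiple repair degrees, Ye and Barg \cite{YB1} gave high-rate codes with $N=\delta^n$. The main result of Liu, Li, and Tang \cite[Theorem 9]{LLT} lowers this to $N=\delta^{\lceil n/\delta_0\rceil}$, with $\delta_{[0:m)}$-optimal access for all nodes, provided that
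\begin{equation}\label{eq:oldq}
\delta_0=2\ \text{ and }\ q\ge 6\lceil n/2\rceil+2,\qquad\text{or}\qquad \delta_0\in\{3,4\}\ \text{ and }\ q\ge 18\lceil n/\delta_0\rceil+2 .
\end{equation}
They derive it from a generic result \cite[Theorem 5]{LLT} on \textit{transformable} MDS codes, proved by upgrading one group of nodes at a time and checking that each round preserves the hypotheses of the next. They then show that the VBK code is transformable. For this they import its MDS and repair properties from \cite{VBK}, and they refer to the method of that paper for a further nonsingularity lemma. We know of no other proof of their result.

In this paper, we prove both the generic result and the main result from scratch. We obtain $N=\delta^{\lceil n/\delta_0\rceil}$ for every $\delta_0\ge2$ and every prime power
\begin{equation}\label{eq:q}
q\ge(5\delta_0-4)\lceil n/\delta_0\rceil .
\end{equation}
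The coefficient in \eqref{eq:q} is $6$, $11$, $16$ for $\delta_0=2,3,4$, so all of \eqref{eq:oldq} is covered. There are three simplifications.
\begin{itemize}
\item All groups are upgraded together, and one induction proves the repair property (Theorem \ref{thm:generic}).
\item The evaluation points of the base code are chosen so that a null vector inside one group gives an alternating matrix that becomes symmetric when its columns are scaled. This forces it to be zero (Lemma \ref{lem:local}).
\item The contribution of each group to the parity checks satisfies a linear recurrence, and the recurrences of different groups commute. This reduces the MDS property and all the repair conditions to a Vandermonde matrix (Lemma \ref{lem:global}).
\end{itemize}

Several ingredients are borrowed. Transformable codes, key matrices, and the appended data are due to \cite{LLT}. Similar ways of redistributing data occur in communication efficient secret sharing \cite{HLKB,BR} and in consistent hashing \cite{Karger}. The zero pattern of our base code, and the pairing of its evaluation points by a fixed ratio, come from \cite{VBK}. The reduction to one group is the idea of \cite{LWHY}, where it is proved by block elimination. Commutativity also underlies the block Vandermonde argument of \cite{YB1}, and evaluating symmetric matrices at Vandermonde vectors is familiar from product-matrix codes \cite{RSK}.

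Section II fixes notation. Section III proves the generic result, and Section IV constructs the base code and deduces the main result. Section V compares parameters and proofs, and Section VI concludes.

\section{Preliminaries}

We write $[a:b)=\{a,\dots,b-1\}$, $s=\delta_0$, and $l_z=\delta/\delta_z$. For a tuple $a$, the tuple $a(x\to u)$ is obtained by replacing the entry $a_x$ by $u$.

\subsection{MDS Array Codes}

Given $N\times N$ matrices $A_{t,j}$ over $\Fq$, consider the code in which node $j\in[0:n)$ stores a column vector $\f_j\in\Fq^N$, subject to
\begin{equation}\label{eq:pc}
\sum_{j=0}^{n-1}A_{t,j}\f_j=\zero,\qquad t\in[0:r).
\end{equation}
It is an $(n,k)$ MDS array code exactly when no nonzero codeword is supported on a set of $r$ nodes. By linearity, linear functions of the helpers' contents determine $\f_i$ exactly when $\f_i=\zero$ in every codeword on which they vanish.

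\subsection{Matrices Acting on One Digit}

In Section IV, the coordinates of $\Fq^{s^\tau}$ are indexed by $a\in[0:s)^\tau$. An $s\times s$ matrix $M$ \textit{acts on digit $x$} as the matrix $M^{\langle x\rangle}$ given by
\[
(M^{\langle x\rangle}\f)(a)=\sum_{u=0}^{s-1}M(a_x,u)\,\f(a(x\to u)).
\]
This is a Kronecker product of $M$ with identity matrices, so matrices acting on different digits commute.

Let $e_0,\dots,e_{s-1}$ be the standard column basis of $\Fq^s$. Let $V_{x,u}$ be the $s^{\tau-1}\times s^\tau$ matrix that extracts the coordinates with $a_x=u$ and indexes them by their other digits. Then
\begin{equation}\label{eq:V}
V_{x,u}V_{x,u}^\top=I,\qquad V_{x,y}V_{x,u}^\top=\zero\quad(y\ne u),\qquad V_{x,y}^\top V_{x,u}=(e_ye_u^\top)^{\langle x\rangle}.
\end{equation}

\section{A Generic Construction in One Step}

In this section, we recall transformable codes and give all their nodes all the repair degrees at once.

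\subsection{Transformable Codes}

Take an MDS array code \eqref{eq:pc} with $N=sN'$, and a partition of its nodes into \textit{groups} $\cJ_0,\dots,\cJ_{\tau-1}$. Suppose that each node $i$ is equipped with
\begin{itemize}
\item a \textit{repair matrix} $R_i$ and a \textit{select matrix} $S_i$, both of size $N'\times N$;
\item $N'\times N$ matrices $\Phi_{i,u}$, $u\in[0:s)$, such that the $s$ parts $\Phi_{i,u}\f$ determine $\f$;
\item $N\times N'$ \textit{key matrices} $K_{t,i,v}$, for $t\in[0:r)$ and $v\in[0:\delta_{m-1}-s)$.
\end{itemize}

\begin{Definition}\label{def:tmds}
The code is \textit{transformable} if the following hold for all nodes $i\ne j$ and all $t,u,v,\f$.
\begin{itemize}
\item[C0.] If $R_i\f=\zero$, then $S_iA_{t,j}\f=\zero$.
\item[C1.] If $i$ and $j$ lie in the same group, then $S_iK_{t,j,v}=\zero$.
\item[C2.] For every $z\in[0:m)$ and every set $\cD$ of $r-\delta_z$ nodes other than $i$, the equations
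\begin{equation}\label{eq:C2}
S_iA_{t,i}\f_i+\sum_{j\in\cD}S_iA_{t,j}\f_j+\sum_{v<\delta_z-s}S_iK_{t,i,v}\g_v=\zero,\qquad t\in[0:r),
\end{equation}
force $\f_i$, all $R_i\f_j$ with $j\in\cD$, and all $\g_v$ to vanish.
\item[C3.] If $i$ and $j$ lie in different groups and $R_i\f=\zero$, then $S_iK_{t,j,v}\Phi_{j,u}\f=\zero$.
\end{itemize}
\end{Definition}

This is \cite[Definition 1]{LLT} with the rank conditions written in terms of kernels, except that we allow any splitting $\Phi_{i,u}$ instead of the one into consecutive blocks. Condition C0 and the case $z=0$ of C2 express the $\delta_0$-optimal repair property assumed there.\footnote{Indeed, C2 holds for $z=0$ whenever C0 holds, $S_i$ has full rank, and the vectors $R_i\f_j$ of any $k+s-1$ helpers determine $\f_i$. The codewords vanishing on any $k-1$ of the helpers form a space of dimension $N$. On it, the $N$ symbols sent by the other $s$ helpers determine the codeword, and so take arbitrary values. Hence the helpers' columns of the matrix $(S_iA_{t,j})_{t,j}$, which has rank $rN'$, lie in the span of its other columns. The left side of \eqref{eq:C2} is therefore a surjective function of $\f_i$ and $(R_i\f_j)_{j\in\cD}$, and it is injective by a dimension count. Section IV checks C2 directly and does not use this.}

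\subsection{The Appended Data}

Consider $\delta$ \textit{tokens} $(c,u)\in[0:l_0)\times[0:s)$ and \textit{bins} numbered by $[0:l_0)$. At stage $0$, token $(c,u)$ lies in bin $c$. To pass from stage $z-1$ to stage $z$, where $z\in[1:m)$, empty the bins in $[l_z:l_{z-1})$ and use their tokens, in lexicographic order, to fill the bins $0,\dots,l_z-1$ in turn up to $\delta_z$ tokens each. The tokens fit exactly, because $l_z\delta_z=\delta$.

Let $w_{c,0},w_{c,1},\dots$ be the tokens that enter bin $c$ after stage $0$, in order of arrival. There are at most $\delta_{m-1}-s$ of them. Every move takes a token to a bin with a smaller number, so the following holds for $z\in[0:m)$ and $c<l_z$.
\begin{itemize}
\item[P0.] At stage $z$, bin $c$ holds the tokens $(c,u)$, $u\in[0:s)$, and the tokens $w_{c,v}$ with $v<\delta_z-s$. At the same stage, each $w_{c,v}$ with $v\ge\delta_z-s$ lies in a bin $c'$ with $c<c'<l_z$.
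\end{itemize}

\begin{Example}
For $(\delta_0,\delta_1,\delta_2)=(2,3,6)$ there are three bins. Stage $1$ moves $(2,0)$ to bin $0$ and $(2,1)$ to bin $1$. Stage $2$ moves $(1,0)$, $(1,1)$, $(2,1)$ to bin $0$.
\end{Example}

In the new code, node $j$ stores a vector $\f_j^{(b)}\in\Fq^N$ for each \textit{instance} $b\in[0:l_0)^\tau$. For $j\in\cJ_x$ and a token $w=(c,u)$, put
\[
\f_j^{(b)}[w]=\Phi_{j,u}\f_j^{(b(x\to c))},
\]
which does not depend on $b_x$. The parity checks of the new code are
\begin{equation}\label{eq:new}
\sum_{j=0}^{n-1}A_{t,j}\f_j^{(b)}+\underbrace{\sum_{x=0}^{\tau-1}\sum_{j\in\cJ_x}\sum_{v}K_{t,j,v}\,\f_j^{(b)}[w_{b_x,v}]}_{\text{appended data}}=\zero,\qquad t\in[0:r),\ b\in[0:l_0)^\tau,
\end{equation}
where $v$ runs over the arrivals in bin $b_x$. Write $|b|=\sum_xb_x$. By P0 with $z=0$, the data appended to instance $b$ come from instances $b'$ with $|b'|>|b|$.

\subsection{MDS and Repair Properties}

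\begin{Theorem}\label{thm:generic}
If the code \eqref{eq:pc} is transformable, then \eqref{eq:new} is an $(n,k)$ MDS array code with sub-packetization level $l_0^\tau N$ in which every node has the $\delta_{[0:m)}$-optimal repair property. If every $R_i$ has one nonzero entry in each row, then every node has the $\delta_{[0:m)}$-optimal access property.
\end{Theorem}

\begin{proof}
Suppose that a nonzero codeword is supported on $r$ nodes, and take a nonzero instance $b$ with $|b|$ maximal. Its appended data vanish, so $(\f_j^{(b)})_j$ satisfies \eqref{eq:pc}. This contradicts the MDS property of the base code.

To repair node $i\in\cJ_x$ from $k+\delta_z-1$ helpers, let each helper $j$ send $R_i\f_j^{(b)}$ for all $b$ with $b_x<l_z$. These are $l_zl_0^{\tau-1}N/s=l_0^\tau N/\delta_z$ symbols. If $R_i$ has one nonzero entry in each row, the helper reads no more than it sends. Let $\cD$ be the set of the $r-\delta_z$ surviving nodes that are not helpers.

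Assume that all the symbols sent are zero. We show by downward induction on $|b|$ that, whenever $b_x<l_z$,
\begin{itemize}
\item[(a)] $R_i\f_j^{(b)}=\zero$ for all $j\ne i$;
\item[(b)] $\f_i^{(b)}[w]=\zero$ for every token $w$ that lies in bin $b_x$ at stage $z$.
\end{itemize}
Multiply \eqref{eq:new} by $S_i$. The following terms disappear.
\begin{itemize}
\item The terms $S_iA_{t,j}\f_j^{(b)}$ of the helpers, by C0.
\item The appended data of the other nodes of $\cJ_x$, by C1.
\item The appended data of the nodes outside $\cJ_x$. They come from instances $b'$ with $b'_x=b_x$ and $|b'|>|b|$, so (a) for $b'$ and C3 apply.
\item The appended data of node $i$ with $v\ge\delta_z-s$. By P0, at stage $z$ the token $w_{b_x,v}$ lies in a bin $c'$ with $b_x<c'<l_z$, so (b) for $b(x\to c')$ applies.
\end{itemize}
What remains is \eqref{eq:C2}, with $\f_j=\f_j^{(b)}$ and $\g_v=\f_i^{(b)}[w_{b_x,v}]$. By C2, we get $R_i\f_j^{(b)}=\zero$ for $j\in\cD$, which gives (a). We also get $\f_i^{(b)}=\zero$ and $\g_v=\zero$ for $v<\delta_z-s$, which gives (b) by P0.

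At stage $z$ every token lies in one of the bins $[0:l_z)$. Thus (b) says that every part of every instance of node $i$ is zero, as required.
\end{proof}

\begin{Remark}
The one-group version \cite[Theorem 4]{LLT}, which we do not need, has the same proof. Append data for one group only, using $l_0$ instances. Its nodes are repaired as above. Any other node keeps each repair scheme $(R_i,S_i)$ of the base code that satisfies C3. It applies that scheme to every instance in decreasing order, and (a) removes the appended data.
\end{Remark}

\section{MDS Array Code Construction from an Explicit Base Code}

In this section, $\tau=\lceil n/s\rceil$, $N=s^\tau$, the field size satisfies \eqref{eq:q}, and $\omega$ is a primitive element of $\Fq$.

\subsection{The Base Code}

Write each node as $i=sx+y$ with $x\in[0:\tau)$ and $y\in[0:s)$, and place it in the group $\cJ_x$. The last group may have fewer than $s$ nodes. For $x\in[0:\tau)$ and $y,u\in[0:s)$, define the evaluation points
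\begin{equation}\label{eq:lambda}
\lambda_{x,y,u}=\omega^{(4s-3)x}\cdot\begin{cases}\omega^{2(y+u)},&u\ge y,\\ \omega^{2(y+u)+1},&u<y.\end{cases}
\end{equation}
The exponent in the second factor lies in $[0:4s-3)$, and $(4s-3)\tau\le q-1$. Comparing exponents gives two properties.
\begin{itemize}
\item[P1.] Points with different values of $x$ are different.
\item[P2.] For fixed $x$ and $y$, the $2s-1$ points $\lambda_{x,u,y}$ ($u\in[0:s)$) and $\lambda_{x,y,u}$ ($u\ne y$) are distinct.
\end{itemize}
That exponent is never $1$, so there are at most $(4s-4)\tau$ points. By \eqref{eq:q}, at least $s\tau-1\ge n-1$ powers of $\omega$ are unused. Let $\zeta_v$, $v\in[0:\delta_{m-1}-s)$, be the first of them.

For $i=sx+y$ and every integer $t\ge0$, define the $s\times s$ matrix $L_{t,i}$ by its columns, and let it act on digit $x$:
\begin{equation}\label{eq:L}
L_{t,i}\,e_u=\lambda_{x,y,u}^t\bigl(e_u+\sgn(u-y)\,e_y\bigr),\qquad A_{t,i}=L_{t,i}^{\langle x\rangle}.
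\end{equation}
Here $\sgn$ takes the values $-1,0,1$, read in $\Fq$. The base code is \eqref{eq:pc} with these matrices, equipped with
\begin{equation}\label{eq:RSK}
R_i=S_i=V_{x,y},\qquad \Phi_{i,u}=V_{x,u},\qquad K_{t,i,v}=\zeta_v^tV_{x,y}^\top .
\end{equation}

\begin{Example}
For $s=2$, the two nodes of $\cJ_0$ have
\[
L_{t,0}=\begin{pmatrix}1&\omega^{2t}\\0&\omega^{2t}\end{pmatrix},\qquad
L_{t,1}=\begin{pmatrix}\omega^{3t}&0\\-\omega^{3t}&\omega^{4t}\end{pmatrix}.
\]
\end{Example}

\subsection{Two Nonsingularity Lemmas}

We first consider nodes from a single group.

\begin{Lemma}\label{lem:local}
For every set $\cB$ of $\rho\ge1$ nodes in one group $\cJ_x$, the square block matrix $(L_{t,i})_{t\in[0:\rho),\,i\in\cB}$ is nonsingular.
\end{Lemma}

\begin{proof}
Let $Y=\{y: sx+y\in\cB\}$. Given a left null vector, let $p_u(X)$, $u\in[0:s)$, be the polynomial whose coefficient of $X^t$ is the entry $u$ of its $t$-th block. Then $\deg p_u<\rho$, and \eqref{eq:L} gives
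\begin{equation}\label{eq:null}
p_u(\lambda_{x,y,u})+\sgn(u-y)\,p_y(\lambda_{x,y,u})=0,\qquad y\in Y,\ u\in[0:s).
\end{equation}

Put $\kappa=\omega^{(4s-3)x}$ and $\alpha_u=\omega^{2u}$. Since $\alpha_0,\dots,\alpha_{s-1}$ are distinct, the row vectors $h_u=(1,\alpha_u,\dots,\alpha_u^{\rho-1})$, $u\in Y$, form a basis of $\Fq^\rho$. So there is a $\rho\times\rho$ matrix $F$ such that $h_uF$ is the coefficient vector of $p_u(\kappa\alpha_uX)$ for all $u\in Y$. With $\Omega=\diag(1,\omega,\dots,\omega^{\rho-1})$, we have
\[
h_uFh_y^\top=p_u(\kappa\alpha_u\alpha_y),\qquad h_uF\Omega h_y^\top=p_u(\omega\kappa\alpha_u\alpha_y),\qquad u,y\in Y.
\]
By \eqref{eq:lambda}, the equations \eqref{eq:null} with $u\in Y$ become
\[
h_yFh_y^\top=0,\qquad h_uFh_y^\top=-h_yFh_u^\top\quad(u>y),\qquad h_uF\Omega h_y^\top=h_yF\Omega h_u^\top\quad(u<y).
\]
As the $h_u$ form a basis, the bilinear form $F$ is alternating and the form $F\Omega$ is symmetric. Thus $F$ has zero diagonal, and
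\[
\omega^{t'}F(t,t')=\omega^{t}F(t',t)=-\omega^{t}F(t,t').
\]
For $t\ne t'$ we have $\omega^{t'}\ne-\omega^t$, since their squares $\alpha_{t'}$ and $\alpha_t$ differ. Hence $F=\zero$, and $p_u=0$ for $u\in Y$.

For $u\notin Y$, \eqref{eq:null} now says that $p_u$ vanishes at the $\rho$ points $\lambda_{x,y,u}$, $y\in Y$. They are distinct by P2, so $p_u=0$ as well.
\end{proof}

The next lemma handles any set of nodes, together with the extra terms that arise during repair.

\begin{Lemma}\label{lem:global}
Let $\cE$ be a set of nodes, and let $\cZ\subseteq\Fq\setminus\{0\}$ contain no point $\lambda_{x,y,u}$ with $sx+y\in\cE$. For vectors $\f_j,\g_\mu\in\Fq^N$, put
\[
\sigma_t=\sum_{j\in\cE}A_{t,j}\f_j+\sum_{\mu\in\cZ}\mu^t\g_\mu,\qquad t\ge0.
\]
If $\sigma_t=\zero$ for all $t<|\cE|+|\cZ|$, then all $\f_j$ and all $\g_\mu$ are zero.
\end{Lemma}

\begin{proof}
Consider a nonempty set $\cB=\cE\cap\cJ_x$ of size $\rho$. By Lemma \ref{lem:local}, there are $s\times s$ matrices $C_0,\dots,C_{\rho-1}$ with $L_{\rho,j}=\sum_{\nu<\rho}C_\nu L_{\nu,j}$ for all $j\in\cB$. For $j=sx+y$, multiplying column $u$ by $\lambda_{x,y,u}^t$ gives
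\[
L_{t+\rho,j}=\sum_{\nu<\rho}C_\nu L_{t+\nu,j},\qquad t\ge0,\ j\in\cB.
\]
Let $T$ be the shift $t\mapsto t+1$ on sequences of vectors. Then $T^\rho-\sum_{\nu<\rho}C_\nu^{\langle x\rangle}T^\nu$ annihilates the sequence $(A_{t,j}\f_j)_{t\ge0}$ for each $j\in\cB$. Likewise, $T-\mu$ annihilates $(\mu^t\g_\mu)_{t\ge0}$.

We have one operator for each group that meets $\cE$ and one for each $\mu\in\cZ$. They commute, because different groups act on different digits. Their product therefore annihilates $(\sigma_t)_{t\ge0}$. It is monic of degree $|\cE|+|\cZ|$ in $T$, so the hypothesis gives $\sigma_t=\zero$ for \textit{all} $t\ge0$.

Now fix a coordinate $a$. By \eqref{eq:L}, for all $t\ge0$,
\[
0=\sigma_t(a)=\sum_{j=sx+y\in\cE}\lambda_{x,y,a_x}^t\f_j(a)
+\sum_{j=sx+a_x\in\cE}\ \sum_{u\ne a_x}\sgn(u-a_x)\,\lambda_{x,a_x,u}^t\f_j(a(x\to u))
+\sum_{\mu\in\cZ}\mu^t\g_\mu(a).
\]
The elements raised to the power $t$ are pairwise distinct, by P1, P2, and the assumption on $\cZ$. Their Vandermonde matrix is nonsingular, so every coefficient vanishes. In particular, $\f_j(a)=\g_\mu(a)=0$.
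\end{proof}

\subsection{The Resulting Code}

\begin{Theorem}\label{thm:base}
The base code given by \eqref{eq:L} and \eqref{eq:RSK} is a transformable $(n,k)$ MDS array code.
\end{Theorem}

\begin{proof}
The MDS property is Lemma \ref{lem:global} with $|\cE|=r$ and $\cZ=\emptyset$.

Fix $i=sx+y$. By \eqref{eq:V}, the matrix $\Pi=R_i^\top R_i$ acts on digit $x$ and has the same kernel as $R_i=S_i$. For $j\notin\cJ_x$, the matrices $A_{t,j}$ and $K_{t,j,v}\Phi_{j,u}$ act on another digit. They commute with $\Pi$ and so preserve this kernel. This proves C3, and C0 for such $j$.

For $j=sx+y'\ne i$, reading row $y$ of the matrices in \eqref{eq:L} and using \eqref{eq:V}, we get
\[
S_iA_{t,j}=\lambda_{x,y',y}^tR_i,\qquad S_iK_{t,j,v}=\zero,\qquad
S_iA_{t,i}=\sum_{u=0}^{s-1}\pm\lambda_{x,y,u}^tV_{x,u},\qquad S_iK_{t,i,v}=\zeta_v^tI,
\]
where the minus sign is taken for $u<y$. The first two identities complete C0 and prove C1.

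For C2, multiply \eqref{eq:C2} by the injective matrix $R_i^\top$. For $t\in[0:r)$, this gives
\[
\sum_{j\in\cD\setminus\cJ_x}A_{t,j}\Pi\f_j
+R_i^\top\Bigl(\sum_{u=0}^{s-1}\pm\lambda_{x,y,u}^tV_{x,u}\f_i
+\sum_{j=sx+y'\in\cD\cap\cJ_x}\lambda_{x,y',y}^tR_i\f_j
+\sum_{v<\delta_z-s}\zeta_v^t\g_v\Bigr)=\zero .
\]
Let $\cE=\cD\setminus\cJ_x$, and let $\cZ$ consist of the elements raised to the power $t$ inside the parentheses. By P1, P2, and the choice of the $\zeta_v$, these elements are distinct and none is a point of another group. Moreover,
\[
|\cE|+|\cZ|=|\cD|+s+(\delta_z-s)=r.
\]
By Lemma \ref{lem:global}, all $V_{x,u}\f_i$, all $R_i\f_j$ with $j\in\cD$, and all $\g_v$ vanish. This is C2.
\end{proof}

We arrive at the main result.

\begin{Theorem}\label{thm:main}
Let $2\le\delta_0<\cdots<\delta_{m-1}\le n-k$ and $\delta=\lcm(\delta_0,\dots,\delta_{m-1})$. For every prime power $q\ge(5\delta_0-4)\lceil n/\delta_0\rceil$, and in particular whenever \eqref{eq:oldq} holds, equations \eqref{eq:new}--\eqref{eq:RSK} define an $(n,k)$ MDS array code over $\Fq$ with sub-packetization level $\delta^{\lceil n/\delta_0\rceil}$ in which every node has the $\delta_{[0:m)}$-optimal access property.
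\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:generic} to the code of Theorem \ref{thm:base}. Each $R_i=V_{x,y}$ has one nonzero entry in each row, and $l_0^\tau N=(\delta/s)^\tau s^\tau=\delta^\tau$.
\end{proof}

\begin{Remark}
Our base code differs from the VBK code used in \cite{LLT}. The argument applies to that code too, if one quotes from \cite{VBK} that it is MDS for length $s\tau$ and $s$ parity nodes, over the fields specified there. It has the form \eqref{eq:L}, with other points satisfying P1 and P2 and other nonzero constants in place of $\pm1$, so only Lemma \ref{lem:local} needs a new proof. Suppose that the analogue of \eqref{eq:null} has a nonzero solution of degree less than $\rho$. For $s-\rho$ nodes of another group, the corresponding equations have a nonzero solution of degree at most $s-\rho$, by a dimension count. The tensor product of these two polynomial vectors, with nonzero constant vectors on the other digits, has degree less than $s$. It is a left null vector for the parity-check columns of $s$ nodes, which contradicts the MDS property.
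\end{Remark}

\section{Comparisons}

Table \ref{tab:cmp} lists codes with $\delta_{[0:m)}$-optimal access for all nodes. For $\delta_0\ge5$, the construction in \cite{LLT} first adds the value $4$ to the list of the $\delta_z$. Doing the same in Theorem \ref{thm:main} recovers those parameters with $q\ge16\lceil n/4\rceil$, while a direct application gives the exponent $\lceil n/\delta_0\rceil$.

\begin{table}[htbp]
\centering
\caption{Explicit $(n,k)$ MDS array codes with $\delta_{[0:m)}$-optimal access for all nodes}\label{tab:cmp}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Code & Range of $\delta_0$ & Sub-packetization level & Field size\\
\hline\hline
Ye and Barg \cite{YB1} & $\delta_0\ge2$ & $\delta^n$ & $q\ge n+1$\\
\hline
 & $\delta_0=2$ & $\delta^{\lceil n/2\rceil}$ & $q\ge6\lceil n/2\rceil+2$\\
Liu, Li, and Tang \cite{LLT} & $\delta_0=3,4$ & $\delta^{\lceil n/\delta_0\rceil}$ & $q\ge18\lceil n/\delta_0\rceil+2$\\
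 & $\delta_0\ge5$ & $\lcm(4,\delta)^{\lceil n/4\rceil}$ & $q\ge18\lceil n/4\rceil+2$\\
\hline
Theorem \ref{thm:main} & $\delta_0\ge2$ & $\delta^{\lceil n/\delta_0\rceil}$ & $q\ge(5\delta_0-4)\lceil n/\delta_0\rceil$\\
\hline
\end{tabular}
\end{table}

The proofs compare as follows.
\begin{itemize}
\item There are no intermediate codes here. We therefore need not show that a round of the transformation preserves the repair schemes of the other nodes or the conditions C1--C3 \cite[Theorem 3, Lemmas 3 and 4, Appendices B and C]{LLT}. The observation P0 replaces the set identities of \cite[Property 1 and Appendix A]{LLT}.
\item Lemmas \ref{lem:local} and \ref{lem:global} and Theorem \ref{thm:base} replace both the verification in \cite[Lemmas 5--8, Theorems 6 and 7, Appendix D]{LLT} and the MDS and repair proofs of \cite{VBK} on which it rests. They involve no cases according to $\delta_0$ or the characteristic.
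\item The later single-degree construction of \cite{LWHY} passes from one group to many by block elimination, and shows that suitable points can be found when $s\mid n$ and $q\ge ns+(s-1)2^{s-2}$. Here the passage is a product of commuting recurrences, and the points are given by the formula \eqref{eq:lambda}.
\end{itemize}

\section{Conclusion}

We gave a self-contained proof of the theorem of Liu, Li, and Tang on optimal access MDS array codes with multiple repair degrees, and of their generic result on transformable codes. It consists of one induction over the instances and two lemmas of linear algebra. It also removes the restriction $\delta_0\le4$ and lowers the field size in the original range.

\end{document}
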